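# Muon g−2 versus μ→eγ in the MSSM with A to Z Pati-Salam Boundary Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belyaev et al. found that the supersymmetric Pati-Salam model with $A_4\times Z_5$ family symmetry can give $\Delta a_\mu\simeq3\times10^{-9}$, using independent right-handed soft masses $m_1,m_2,m_3$. We show analytically that the Yukawa sector of the same model obstructs their solutions. The measured Cabibbo angle forces a right-handed electron-muon mixing of at least $1/15$, for all phases. We then bound the one-loop $\mu\to e\gamma$ amplitude from both sides in terms of the bino contributions to $a_\mu$. The bound holds for any slepton mass splitting and includes the interference between diagrams, which can cancel only in an explicit mass window. At leading order, all ten published benchmark points violate the MEG II limit, five of them by more than six orders of magnitude. For the mass ratios of those five points, $|\Delta a_\mu|<3\times10^{-12}$. Changing the gauge contraction of one Yukawa operator reduces the mixing to about $5\times10^{-6}$ and removes this obstruction, with the quark sector unchanged.

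## 1 Introduction

Supersymmetry with light sleptons can shift the muon anomaly $a_\mu=(g_\mu-2)/2$ by much more than its experimental error, now $14.5\times10^{-11}$ [1]. With the lattice-based Standard Model prediction [2],

$$a_\mu^{\rm exp}-a_\mu^{\rm SM}=38(63)\times10^{-11}. \tag{1.1}$$

The former discrepancy has gone, but a new contribution of order $10^{-9}$ is still allowed.

Belyaev, Camargo-Molina, King, Miller, Morais and Schaefers [3] studied the supersymmetric contribution $\Delta a_\mu$ in King's "A to Z" Pati-Salam theory of flavour [4]. Their scans found a small $\mu$ region and a large $\mu$ region that could account for the discrepancy of that time, $288(80)\times10^{-11}$, together with the Higgs mass and dark matter. Both regions have a light right-handed smuon that is split from the right-handed selectron. Lepton flavour violation was not among their constraints.

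The link between $a_\mu$ and $\mu\to e\gamma$ is well known. Chacko and Kribs [5] and Graesser and Thomas [6] related the two amplitudes when a single diagram dominates. Kersten et al. [7] surveyed how cancellations weaken this relation. For right-handed mixing, two bino diagrams interfere destructively, and the resulting blind spots have been mapped numerically [8–10]. Related unified models have been scanned with the slepton mixing taken as an input [11,12]. In the A to Z model, the charged lepton Yukawa matrix has been treated as diagonal for the purposes of neutrino physics [13].

In this paper we derive the mixing from the model and control the cancellation by inequalities. Our results are the following.

- Quark data force the right-handed mixing parameter to satisfy $\theta\ge1/15$.
- If the bino is lighter than the higgsinos and sleptons, the right-handed smuon contributes less than $1.2\times10^{-12}/(\delta\xi)$ to $a_\mu$. Here $\delta$ is the fractional splitting of the squared slepton masses and $\xi$ measures the distance from the blind spot. A similar bound holds for the total $\Delta a_\mu$.
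- There is at most one blind value of the left-handed slepton mass, and it lies in an explicit window. Every benchmark of Ref. [3] has $\xi\ge0.48$.
- A single Clebsch zero suppresses $\theta$ by four orders of magnitude.

We use the five one-loop diagrams with which Ref. [3] analyses $\Delta a_\mu$, and we neglect the stau in the $e$–$\mu$ amplitude, where it enters at relative order $(m_\mu/m_\tau)^2$. The inequalities are exact within these approximations.

Section 2 defines the model, section 3 the amplitudes and section 4 the experimental input. We derive and apply the bounds in section 5, modify the model in section 6 and conclude in section 7.

## 2 The Model

The symmetry is $SU(4)_C\times SU(2)_L\times SU(2)_R\times A_4\times Z_5$. The left-handed families form an $A_4$ triplet $F$ with soft mass $m_0$. The right-handed multiplets $F^c_k$ carry different $Z_5$ charges and have soft masses $m_k$. As in the scans of Ref. [3], the soft terms are real, the trilinear parameter is universal, and the theory below the GUT scale is the MSSM.

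In the basis in which these soft masses are diagonal, the Yukawa matrices are (eqs. (27) and (33) of Ref. [4], with rows labelling left-handed fields)

$$Y^u=\begin{pmatrix}0&b&0\\a&4b&0\\a&2b&c\end{pmatrix},\quad
Y^d=\begin{pmatrix}\lambda_1&0&w\\p&\lambda_2&q\\p&0&\lambda_3+q\end{pmatrix},\quad
Y^e=\begin{pmatrix}-\lambda_1/3&0&w\\p&-3\lambda_2&-3q\\p&0&\lambda_3-3q\end{pmatrix}. \tag{2.1}$$

Our $w,p,q$ are called $Ay_d^0,By_d^0,Cy_d^0$ there. We allow arbitrary phases and define the hierarchical regime of the model by

$$|a|\le\frac{|b|}{20},\qquad |b|\le\frac{|c|}{100},\qquad |\lambda_1|,|p|\le|\lambda_2|\le\frac{|\lambda_3|}{40},\qquad |q|\le\frac{|\lambda_3|}{20}. \tag{2.2}$$

For comparison, the data give $|a/b|\simeq17m_u/m_c\simeq0.035$, $|\lambda_2/\lambda_3|\simeq m_\mu/3m_\tau\simeq0.02$ and $|q/\lambda_3|\simeq|V_{cb}|$. We assume no lower bound on $|p|$.

Each fermion $f$ has a Yukawa coupling $y_f>0$ and unit vectors $l^f,r^f$ with $Yr^f=y_fl^f$ and $Y^\dagger l^f=y_fr^f$. To treat $Y^d$ and $Y^e$ together, we write $\sigma=Y_{22}$ and $\kappa=Y_{23}/Y_{33}$. The second column gives

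$$\sigma^*l_2^f=y_fr_2^f. \tag{2.3}$$

Eliminating $r_1^f$ or $r_3^f$ between the last two rows gives

$$\sigma r_2^f-\lambda_3r_3^f=y_f(l_2^f-l_3^f), \tag{2.4}$$

$$(1-\kappa)\,p\,r_1^f+\sigma r_2^f=y_f(l_2^f-\kappa l_3^f). \tag{2.5}$$

In the charged lepton mass basis, the right-handed slepton mass matrix has the entry

$$(m_E^2)_{e\mu}=(m_2^2-m_1^2)\,r_2^{e*}r_2^\mu+(m_3^2-m_1^2)\,r_3^{e*}r_3^\mu. \tag{2.6}$$

It runs according to [14]

$$16\pi^2\frac{d(m_E^2)_{e\mu}}{d\ln Q}=2(y_e^2+y_\mu^2)(m_E^2)_{e\mu}+4y_ey_\mu(m_L^2)_{e\mu}.$$

Since $(m_L^2)_{e\mu}$ starts from zero, the relative change is below $10^{-3}$ for $\tan\beta\le50$. The second term of (2.6) is suppressed by $(m_\mu/m_\tau)^2$, as we discuss in section 5.5. At leading order we therefore have, at the weak scale,

$$|(m_E^2)_{e\mu}|=\theta\,\Delta,\qquad \theta\equiv|r_2^er_2^\mu|,\qquad \Delta\equiv|m_1^2-m_2^2|. \tag{2.7}$$

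## 3 One-loop contributions to $\Delta a_\mu$ and $\mu\to e\gamma$

From here on, $M_1$, $M_2$, $\mu$ and the left-handed smuon mass $m_L$ are weak-scale values. We label the five $\tan\beta$-enhanced diagrams [15] by (A)–(E), as in Ref. [3]. Their loop functions have the integral forms

$$\begin{Bmatrix}f_N(X,Y)\\f_C(X,Y)\end{Bmatrix}=2XY\int_0^1\frac{dt}{(tX+1-t)(tY+1-t)}\begin{Bmatrix}t^2(1-t)\\t^3\end{Bmatrix}, \tag{3.1}$$

as can be checked by partial fractions. With $\alpha_1$ the hypercharge coupling, we define

$$K=\frac{\alpha_1}{4\pi}m_\mu^2\tan\beta\simeq9.0\times10^{-6}\tan\beta\ {\rm GeV}^2,$$

$$P(s)=xs+(1-x)M_1^2,\qquad H(s)=xs+(1-x)\mu^2.$$

Only the bino diagram (A) and the bino-higgsino diagram (B) contain a right-handed slepton. For a smuon of squared mass $s$, their sum is ${\rm sgn}(M_1\mu)\,[g_A(s)-g_B(s)]$, where

$$g_A(s)=2K|M_1\mu|\int_0^1\frac{x^2(1-x)\,dx}{P(s)P(m_L^2)},\qquad
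g_B(s)=2K|M_1\mu|\int_0^1\frac{x(1-x)^2\,dx}{P(s)H(s)}. \tag{3.2}$$

The remaining diagrams give

$$\Delta a_\mu^{(C)}=\frac{K}{2M_1\mu}f_N\Big(\frac{M_1^2}{m_L^2},\frac{\mu^2}{m_L^2}\Big),\qquad
\Delta a_\mu^{(D+E)}=\frac{\alpha_2}{\alpha_1}\frac{K}{M_2\mu}\Big[f_C-\tfrac12f_N\Big]\Big(\frac{M_2^2}{m_L^2},\frac{\mu^2}{m_L^2}\Big). \tag{3.3}$$

Diagrams (A) and (B) each have one right-handed slepton line. In the presence of mixing, $g_A-g_B$ is therefore evaluated on the matrix $m_E^2$. The $\mu\mu$ entry of the result gives $\Delta a_\mu^{(A+B)}$. The $e\mu$ entry is the amplitude $a_{e\mu}$ for $\mu_L\to e_R\gamma$. The opposite chirality adds incoherently, so that [7]

$${\rm Br}(\mu\to e\gamma)\ge\frac{12\pi^3\alpha}{G_F^2m_\mu^4}|a_{e\mu}|^2=1.6\times10^{14}\,|a_{e\mu}|^2. \tag{3.4}$$

Let $s_-\le s_+$ be the eigenvalues of the $e$–$\mu$ block of $m_E^2$, and write $P_\pm=P(s_\pm)$ and $H_\pm=H(s_\pm)$. For a function of a $2\times2$ matrix, the off-diagonal entry is the original entry times the divided difference of the function. Hence

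$$|a_{e\mu}|=2K|M_1\mu|\,\theta\,\Delta\,|I_A-I_B|, \tag{3.5}$$

$$I_A=\int_0^1\frac{x^3(1-x)\,dx}{P_+P_-P(m_L^2)},\qquad
I_B=\int_0^1\frac{x^2(1-x)^2}{P_+H_-}\Big(\frac1{P_-}+\frac1{H_+}\Big)dx. \tag{3.6}$$

No expansion in $\theta$ or in the splitting has been made. We will express the results through

$$G=\max\{g_A(s_-),g_B(s_-)\},\qquad \delta=\frac{\Delta}{s_+},\qquad \rho=\frac{I_B}{I_A},\qquad \xi=1-\min(\rho,1/\rho). \tag{3.7}$$

Thus $|I_A-I_B|=\xi\max(I_A,I_B)$, and the blind spot is $\xi=0$.

## 4 Experimental Constraints

MEG II finds ${\rm Br}(\mu\to e\gamma)<1.5\times10^{-13}$ at 90% confidence [16]. By (3.4),

$$|a_{e\mu}|<3.1\times10^{-14}. \tag{4.1}$$

From the fermion sector we need only

$$\sqrt{1-|V_{ud}|^2}\le0.227,\qquad y_s/y_d\ge17,\qquad y_\mu/y_e\ge200. \tag{4.2}$$

The measured values are $0.2250(7)$, about $20$ and $207$ [17]. They change very little in the running to the GUT scale [18].

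Both regions of Ref. [3] have bino-like dark matter. Accordingly we assume

$$M_1^2<\mu^2,\qquad M_1^2\le s_-,\qquad M_1^2\le m_L^2. \tag{4.3}$$

We do not use the relic density, the Higgs mass, collider limits or the Standard Model value of $a_\mu$.

## 5 Results

### 5.1 The right-handed mixing

We first show that (2.1), (2.2) and (4.2) imply

$$\boxed{\theta\ge1/15.} \tag{5.1}$$

The up sector alone gives a Cabibbo angle of $\arctan\frac14=0.245$, which is too large. The down sector must correct it. Since $Y^d_{12}=0$, the required left-handed rotation comes with a right-handed one that is larger by $y_s/y_d$. The $SU(4)_C$ symmetry passes about a third of this rotation to the leptons. We now make each step quantitative.

**Up quarks.** For $n=(4,-1,0)^T/\sqrt{17}$ we have $\|Y^uY^{u\dagger}n\|=\sqrt{2/17}\,|a|^2$. The Gram matrix of the last two columns of $Y^u$ has determinant $17|bc|^2$ and trace $21|b|^2+|c|^2$. Interlacing of singular values then gives $y_c^2\ge16|b|^2$. The component of $n$ orthogonal to $l^u$ therefore has norm at most $\sqrt{2/17}\,|a|^2/(16|b|^2)<6\times10^{-5}$.

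The angle $\arccos|v^\dagger v'|$ between unit vectors obeys the triangle inequality. We apply it to the chain $(0,1,0)^T,\ n,\ l^u,\ l^d$, using $|l^{u\dagger}l^d|=|V_{ud}|$. This gives

$$|l_2^d|\ge\sin\big(\arctan\tfrac14-10^{-4}-\arcsin0.227\big)>0.0158. \tag{5.2}$$

**Down quarks.** Again by interlacing, the middle singular value of a matrix is at most the Frobenius norm of its first two columns. Hence $y_s\le2|\lambda_2|$ and $y_d\le2|\lambda_2|/17$. Unitarity and (2.3) give

$$|r_1^d|^2\le1-|r_2^d|^2=|\lambda_2|^2\Big(\frac{|l_2^s|^2}{y_s^2}+\frac{|l_2^b|^2}{y_b^2}\Big)\le\frac{|\lambda_2|^2}{y_s^2}.$$

Eliminating $r_2^d$ from (2.5), we find

$$(1-\kappa_d)\,p\,r_1^d=-\Big(\frac{|\lambda_2|^2}{y_d}-y_d\Big)l_2^d-\kappa_dy_dl_3^d.$$

Since $|\kappa_d|\le1/19$, it follows that

$$\frac{|(1-\kappa_d)p|}{|\lambda_2|}\ge\frac{y_s}{y_d}\Big(1-\frac{y_d^2}{|\lambda_2|^2}\Big)|l_2^d|-|\kappa_d|\frac{y_dy_s}{|\lambda_2|^2}
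\ge17\cdot\frac{285}{289}\cdot0.0158-\frac{4}{19\cdot17}>0.252. \tag{5.3}$$

**Charged leptons.** Now $\sigma=-3\lambda_2$ and $|\kappa_e|\le3/17$. The same interlacing argument gives $y_\mu\le10|\sigma|/9$. Hence $y_e\le|\sigma|/180$, and $|l_2^e|\le1/180$ by (2.3).

Put $z=(1-\kappa_e)p/(3\lambda_2)$. We have $|1-\kappa_e|\le20/17$ and

$$\frac{|1-\kappa_e|}{|1-\kappa_d|}=\frac{|\lambda_3+q|}{|\lambda_3-3q|}\ge\frac{19}{23}.$$

With (5.3) and $|p|\le|\lambda_2|$, this gives $0.0693\le|z|\le0.393$. Equations (2.5) and (2.4) imply

$$|r_2^e-z\,r_1^e|\le\frac1{180}\Big(\frac1{180}+\frac3{17}\Big)<0.0011,\qquad |r_3^e|\le\frac3{40}\big(|r_2^e|+0.008\big).$$

Suppose that $|r_2^e|<0.068$. The second inequality then gives $|r_1^e|>0.9976$, and the first gives $|r_2^e|>0.068$, a contradiction. Thus $0.068\le|r_2^e|\le0.395$.

Finally, $|r_2^\tau|\le|\sigma|/y_\tau\le|\sigma/Y^e_{33}|\le3/34$, so

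$$\theta^2=|r_2^e|^2\big(1-|r_2^e|^2-|r_2^\tau|^2\big)\ge0.068^2\,(0.992-0.068^2)>\frac1{225}.$$

This proves (5.1). Central values of the inputs give the estimate $\theta\simeq(y_s/3y_d)|l_2^d|\gtrsim0.12$.

### 5.2 An inclusive bound

For every spectrum satisfying (4.3), we claim that

$$\boxed{\tfrac25\,\theta\,\delta\,\xi\,G\ \le\ |a_{e\mu}|\ \le\ 2\,\theta\,\delta\,\xi\,G.} \tag{5.4}$$

This inequality does not depend on the textures. It applies to any MSSM spectrum with right-handed $e$–$\mu$ mixing only, with $\theta\delta=|(m_E^2)_{e\mu}|/s_+$.

To prove it, let $\langle\cdot\rangle_A$ and $\langle\cdot\rangle_B$ denote averages over $x$ weighted by the integrands of $g_A(s_-)$ and $g_B(s_-)$. Comparing (3.2) with (3.6), we find

$$2K|M_1\mu|I_A=g_A(s_-)\Big\langle\frac{x}{P_+}\Big\rangle_A,\qquad
2K|M_1\mu|I_B=g_B(s_-)\Big\langle\frac{x}{P_+}+\frac{x}{H_+}\frac{P_-}{P_+}\Big\rangle_B.$$

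Each averaged term is at most $1/s_+$, which gives the upper bound.

For the lower bound, note that $xs_+/P_+\ge u$, where $u=xs_-/P_-\in[0,1]$. We change variables from $x$ to $u$. With $k=M_1^2/s_-\le1$ and $\omega=1-(1-k)u$,

$$x=\frac{ku}{\omega},\qquad 1-x=\frac{1-u}{\omega},\qquad dx=\frac{k\,du}{\omega^2},\qquad P_-=\frac{M_1^2}{\omega}.$$

Up to normalisation, the two weights become

$$u(1-u)\cdot\frac{u}{\omega^3[um_L^2+(1-u)s_-]}\qquad\text{and}\qquad u(1-u)^2\cdot\frac{1}{\omega^3[uM_1^2+(1-u)\mu^2]}.$$

In each case the second factor increases with $u$. By Chebyshev's integral inequality, dropping it can only lower the mean of $u$. Hence $\langle u\rangle_A\ge1/2$ and $\langle u\rangle_B\ge2/5$. This gives $2K|M_1\mu|\max(I_A,I_B)\ge2G/(5s_+)$ and proves (5.4).

The functions $g_A$ and $g_B$ are positive and decreasing, and they enter $\Delta a_\mu$ with opposite signs. Therefore $|\Delta a_\mu^{(A+B)}|\le G$. Combining this with (4.1), (5.1) and (5.4), we obtain

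$$\boxed{|\Delta a_\mu^{(A+B)}|\le G<\frac{1.2\times10^{-12}}{\delta\,\xi}.} \tag{5.5}$$

A right-handed smuon can thus supply $288\times10^{-11}$ only if $\delta\xi<4.2\times10^{-4}$. Even the central value of (1.1) needs $\delta\xi<3.2\times10^{-3}$.

The other three diagrams are also controlled by $G$. In (3.1) we use $tY+1-t\ge tY$ and $tX+1-t\ge2\sqrt{t(1-t)X}$, which give $f_N\le\frac\pi8\sqrt X$ and $f_C\le\frac{3\pi}8\sqrt X$. With $\alpha_2/\alpha_1\le3.35$, and for any $M_2$,

$$|\Delta a_\mu^{(C+D+E)}|\le\Big(\frac{3\pi}{8}\frac{\alpha_2}{\alpha_1}+\frac{\pi}{16}\Big)\frac{K}{|\mu|m_L}\le\frac{4.15\,K}{|\mu|m_L}.$$

On the other hand, $P(s)\le s$ for $s\ge M_1^2$, so $G\ge g_A(s_-)\ge K|M_1\mu|/(6s_-m_L^2)$. The sum of all five diagrams therefore obeys

$$\boxed{|\Delta a_\mu|<\frac{1.2\times10^{-12}}{\delta\,\xi}\Big(1+\frac{25\,m_L\,s_-}{|M_1|\,\mu^2}\Big).} \tag{5.6}$$

The right-hand side depends only on mass ratios. It cannot be relaxed by changing $\tan\beta$ or the overall mass scale.

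It remains to bound $\xi$. Let $\langle\cdot\rangle$ denote the average with weight $x^2(1-x)/(P_+P_-)$, and define $h_\pm=1-P_\pm/H_\pm=(1-x)(\mu^2-M_1^2)/H_\pm$. Then (3.6) gives

$$\rho=\frac{\big\langle1-(1-h_+)(1-h_-)\big\rangle}{(\mu^2-M_1^2)\,\big\langle x/P(m_L^2)\big\rangle}. \tag{5.7}$$

### 5.3 Small $\mu$

Let $N=\max(\mu^2,s_+)$. Then $h_\pm\ge h\equiv(1-x)(\mu^2-M_1^2)/N$, and $h\le1-x$. It follows that

$$1-(1-h_+)(1-h_-)\ge h(2-h)\ge(1-x^2)\,\frac{\mu^2-M_1^2}{N}.$$

Both $1-x^2$ and $1/(P_+P_-)$ are non-increasing in $x$. Chebyshev's inequality therefore gives

$$\langle1-x^2\rangle\ge12\int_0^1x^2(1-x)(1-x^2)\,dx=\frac35.$$

Since $x/P(m_L^2)\le1/m_L^2$, we conclude that

$$\rho\ge\frac{3\,m_L^2}{5\max(\mu^2,s_+)}. \tag{5.8}$$

To bound the rate at a given point, note that a product of reciprocals of positive linear functions is convex. Jensen's inequality with weight $x^2(1-x)^2$ then gives

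$$I_B\ge\frac{4}{15\,(s_++M_1^2)(s_-+\mu^2)}\Big(\frac1{s_-+M_1^2}+\frac1{s_++\mu^2}\Big). \tag{5.9}$$

Table 1 applies (3.4), (3.5), (5.1), (5.8) and (5.9) to the small $\mu$ benchmarks of Ref. [3]. We take $\Delta$ from their GUT-scale inputs. We take $|M_1|=|m_{\tilde\chi^0_1}|$, $s_+=m_{\tilde e_R}^2$, $s_-=m_{\tilde\mu_R}^2$ and $m_L=m_{\tilde\mu_L}$ from their spectra.

| Point | $\Delta$ [GeV²] | $2K\lvert M_1\mu\rvert$ [GeV⁴] | $\xi\ge$ | $I_B\ge$ [GeV⁻⁶] | ${\rm Br}(\mu\to e\gamma)\ge$ |
|---|---|---|---|---|---|
| BP1 | $3.67\times10^3$ | 4.9 | 0.58 | $1.79\times10^{-16}$ | $2\times10^{-12}$ |
| BP2 | $3.27\times10^4$ | 5.6 | 0.66 | $2.01\times10^{-15}$ | $4\times10^{-8}$ |
| BP3 | $4.44\times10^4$ | 6.5 | 0.53 | $1.20\times10^{-16}$ | $2\times10^{-10}$ |
| BP4 | $1.56\times10^4$ | 17.9 | 0.62 | $2.00\times10^{-16}$ | $8\times10^{-10}$ |
| BP5 | $2.19\times10^4$ | 20.9 | 0.48 | $1.16\times10^{-16}$ | $4\times10^{-10}$ |

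**Table 1.** Lower bounds for the small $\mu$ benchmarks, rounded down. The experimental limit is $1.5\times10^{-13}$.

### 5.4 Large $\mu$

The numerator of (5.7) is at most one. The weight is $(1-x)$ times the increasing function $x^2/(P_+P_-)$, and $x/P(m_L^2)$ is also increasing. Chebyshev's inequality followed by Jensen's gives

$$\Big\langle\frac{x}{P(m_L^2)}\Big\rangle\ge2\int_0^1\frac{x(1-x)\,dx}{P(m_L^2)}\ge\frac{2}{3(m_L^2+M_1^2)}.$$

Therefore

$$\rho\le\frac{3\,(m_L^2+M_1^2)}{2\,(\mu^2-M_1^2)}. \tag{5.10}$$

By (5.7), $\rho$ increases strictly with $m_L$. For fixed values of the other masses there is thus at most one blind value of $m_L$. By (5.8) and (5.10), it lies in the window

$$\tfrac13\big(2\mu^2-5M_1^2\big)\le m_L^2\le\tfrac53\max(\mu^2,s_+). \tag{5.11}$$

Jensen's inequality with weight $x^3(1-x)$ gives the counterpart of (5.9),

$$I_A\ge\frac{27}{20\,(2s_++M_1^2)(2s_-+M_1^2)(2m_L^2+M_1^2)}. \tag{5.12}$$

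The resulting bounds for the large $\mu$ benchmarks are shown in table 2.

| Point | $\Delta$ [GeV²] | $2K\lvert M_1\mu\rvert$ [GeV⁴] | $\xi\ge$ | $I_A\ge$ [GeV⁻⁶] | ${\rm Br}(\mu\to e\gamma)\ge$ | Allowed $\lvert\Delta a_\mu\rvert<$ |
|---|---|---|---|---|---|---|
| BP6 | $1.97\times10^6$ | 210 | 0.97 | $4.65\times10^{-18}$ | $2\times10^{-6}$ | $1.9\times10^{-12}$ |
| BP7 | $1.18\times10^6$ | 159 | 0.97 | $7.49\times10^{-18}$ | $1\times10^{-6}$ | $2.8\times10^{-12}$ |
| BP8 | $3.76\times10^5$ | 529 | 0.93 | $6.39\times10^{-18}$ | $9\times10^{-7}$ | $2.4\times10^{-12}$ |
| BP9 | $2.21\times10^5$ | 305 | 0.97 | $2.67\times10^{-17}$ | $2\times10^{-6}$ | $2.3\times10^{-12}$ |
| BP10 | $2.13\times10^6$ | 757 | 0.92 | $1.03\times10^{-18}$ | $1\times10^{-6}$ | $2.1\times10^{-12}$ |

**Table 2.** Bounds for the large $\mu$ benchmarks. The last column is (5.6) for the same mass ratios. Ref. [3] obtains $\Delta a_\mu=(2.2$–$3.1)\times10^{-9}$ at these points.

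The conclusion extends well beyond the benchmarks. The large $\mu$ scan of Ref. [3] has $m_1\ge500$ GeV and $m_2\le400$ GeV, so $\Delta\ge(300\ {\rm GeV})^2$ throughout. Consider any such spectrum that satisfies (4.3) and

$$|\mu|\ge2\ {\rm TeV},\qquad100\ {\rm GeV}\le|M_1|\le450\ {\rm GeV},\qquad m_L\le1.1\ {\rm TeV},\qquad\sqrt{s_-}\le500\ {\rm GeV}.$$

Up to negligible running effects, $s_+=s_-+\Delta$, so $\delta\ge0.26$. Equation (5.10) gives $\xi\ge0.44$, and the bracket in (5.6) is below $18.2$. In this entire region,

$$|\Delta a_\mu|<2\times10^{-10}. \tag{5.13}$$

This is a tenth of the lower $1\sigma$ edge of the value sought in Ref. [3].

### 5.5 Size of the neglected terms

The statements in this subsection are estimates, not bounds.

The stau enters $a_{e\mu}$ through the second term of (2.6) and through $\mu\to\tau\to e$ transitions. Both are proportional to $r_3^{e*}r_3^\mu$. Using (2.3), (2.4) and $l_3^\mu\simeq-\kappa_e^*l_2^\mu$, we find

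$$\epsilon\equiv\Big|\frac{r_3^er_3^\mu}{r_2^er_2^\mu}\Big|\simeq\frac{y_\mu^2}{|\lambda_3|^2}\,\Big|\kappa_e^*+1-\frac{|\sigma|^2}{y_\mu^2}\Big|\approx4\times10^{-4}$$

for central inputs. The relative correction to the amplitude is of order $\epsilon m_3^2/\Delta$. This is below 1% for BP6–BP10, at most about 3% for BP2–BP5, and about 15% for BP1. These terms dominate as $\Delta\to0$, so $m_1=m_2$ does not by itself guarantee agreement with MEG II.

The five-diagram approximation omits terms of relative order $M_Z^2/\mu^2$, terms without $\tan\beta$ enhancement, and higher loops. We expect these to be of order 10% for BP6–BP10 and a few tens of per cent for BP1–BP5. The amplitude bounds exceed (4.1) by a factor above 2500 for BP6–BP10, and by a factor of about 40 or more for BP2–BP5. For BP1, where $m_1$ and $m_2$ happen to agree to 1%, the factor is only four. We regard its exclusion as established at leading order only.

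## 6 Lepton Flavour Alignment

The obstruction arises because the entry $p$, which the Cabibbo angle requires in $Y^d$, also appears in $Y^e$. Pati-Salam operators with an insertion of $H^c\overline{H^c}$ are known to give Clebsch zeros [19]. We use this to replace the operator $F\!\cdot\!\phi_1^u\,h_dF_1^c$, which generates $p$ in Ref. [4], by

$$\big(F\!\cdot\!\phi_1^u\;h_d\,\overline{H^c}\big)_{(6,1,1)}\,\big(H^cF_1^c\big)_{(6,1,1)}. \tag{6.1}$$

The Pati-Salam Higgs fields carry no $A_4\times Z_5$ charge, so (6.1) respects the symmetries of the model.

The vacuum expectation value of $H^c$ points along $\nu^c$, which has $SU(4)_C$ index 4. The sextet is antisymmetric, so it selects a coloured component of $F_1^c$. The $SU(2)_R$ singlet then selects $d^c$. Hence (6.1) contributes to $Y^d$ alone. All quark masses and mixings are unchanged, while $p=0$ in $Y^e$.

We now bound the remaining mixing. Put $\eta=y_e/|\sigma|\le1/180$. With $p=0$, equations (2.3) and (2.5) give

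$$(1-\eta^2)\,|r_2^e|=\eta\,|\kappa_e|\,|l_3^e|.$$

The third row of $Y^e$ gives $Y^e_{33}r_3^e=y_el_3^e$. Inserting this into the equation for the third column, and using $y_e\le\eta|Y^e_{33}|$, we find

$$(1-\eta^2)\,|l_3^e|\le|w/Y^e_{33}|+\eta\,|\kappa_e|\,|r_2^e|.$$

Eliminating $|l_3^e|$ gives

$$\theta\le|r_2^e|\le1.001\,\frac{y_e}{|\sigma|}\,\frac{3|wq|}{|\lambda_3-3q|^2}\ \approx\ 3\,\frac{m_e}{m_\mu}\,|V_{td}V_{ts}|\approx5\times10^{-6}. \tag{6.2}$$

The last two steps use the leading-order relations $|w/\lambda_3|\simeq|V_{td}|$ and $|q/\lambda_3|\simeq|V_{ts}|$.

For $s_+-s_-=\Delta$, the amplitude is $\theta$ times the difference between $g_A(s_-)-g_A(s_+)$ and $g_B(s_-)-g_B(s_+)$. Both lie between $0$ and $G$, so $|a_{e\mu}|\le\theta G$. The rate induced by right-handed mixing is then

$${\rm Br}(\mu_L\to e_R\gamma)\lesssim3\times10^{-14}\,\Big(\frac{G}{288\times10^{-11}}\Big)^2. \tag{6.3}$$

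This is below the MEG II limit for any splitting between $m_1$ and $m_2$.

The same contraction can also be used for the operators that generate $w$ and $q$. Then $Y^e$ is exactly diagonal, as assumed in the neutrino fits of Ref. [13], and the low-energy MSSM conserves all three lepton flavours. In either version the soft boundary conditions are untouched, so the spectra and relic densities of Ref. [3] carry over. Their values of $\Delta a_\mu$ must now be compared with (1.1).

These are statements about effective operators. In Ref. [4] the messenger sector decides which contractions appear, and we have not constructed one that gives (6.1) alone. Nor have we examined kaon mixing, $\tau\to\ell\gamma$ in the first version, or the left-handed slepton mixing induced by right-handed neutrinos.

## 7 Conclusions

In the A to Z Pati-Salam model, the right-handed soft masses are diagonal in a basis that differs from the charged lepton mass basis. We have shown that the Cabibbo angle forces this misalignment to be at least $1/15$. Combining it with a two-sided inequality for the dipole amplitude gives the bounds (5.5) and (5.6), which hold for every spectrum whose bino is lighter than the higgsinos and sleptons.

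At leading order these results exclude all ten benchmarks of Ref. [3]. For the mass ratios of the large $\mu$ benchmarks, they lower the attainable $\Delta a_\mu$ by about three orders of magnitude. With the original Yukawa matrices and a light bino, a contribution of order $10^{-9}$ requires one of two things. Either $\delta\xi$ is very small, meaning that $m_1\simeq m_2$ or that $m_L$ is tuned to its single blind value in (5.11), or $m_Ls_-\gg|M_1|\mu^2$, so that the right-handed smuon is irrelevant.

The obstruction comes from one Clebsch coefficient. Setting it to zero preserves the quark sector and lowers the right-handed mixing to about $5\times10^{-6}$, which is compatible with MEG II even for widely split sleptons.

## References

[1] Muon g−2 Collaboration, arXiv:2506.03069; arXiv:2606.17323.

[2] R. Aliberti et al., arXiv:2505.21476.

[3] A. S. Belyaev, J. E. Camargo-Molina, S. F. King, D. J. Miller, A. P. Morais and P. B. Schaefers, JHEP 06 (2016) 142, arXiv:1605.02072.

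[4] S. F. King, arXiv:1406.7005.

[5] Z. Chacko and G. D. Kribs, hep-ph/0104317.

[6] M. Graesser and S. Thomas, hep-ph/0104254.

[7] J. Kersten, J.-h. Park, D. Stöckinger and L. Velasco-Sevilla, arXiv:1405.2972.

[8] J. Hisano, T. Moroi, K. Tobe and M. Yamaguchi, hep-ph/9605296.

[9] I. Masina and C. A. Savoy, hep-ph/0211283; P. Paradisi, hep-ph/0505046.

[10] A. Crivellin et al., arXiv:1802.06803.

[11] J. Bernigaud, B. Herrmann, S. F. King and S. J. Rowley, arXiv:1812.07463.

[12] M. E. Gómez, S. Lola, Q. Shafi and C. S. Ün, arXiv:2404.02337.

[13] P. Di Bari and S. F. King, arXiv:1507.06431.

[14] S. P. Martin and M. T. Vaughn, hep-ph/9311340.

[15] T. Moroi, hep-ph/9512396; M. Endo, K. Hamaguchi, S. Iwamoto and T. Yoshinaga, arXiv:1303.4256.

[16] MEG II Collaboration, arXiv:2504.15711.

[17] Particle Data Group, S. Navas et al., Phys. Rev. D 110 (2024) 030001.

[18] S. Antusch and V. Maurer, arXiv:1306.6879.

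[19] B. C. Allanach and S. F. King, hep-ph/9502219; B. C. Allanach, S. F. King, G. K. Leontaris and S. Lola, hep-ph/9703361.
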